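\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\divi}{div}

\title[Fields of moduli of three-point covers]{Fields of moduli of three-point $G$-covers with arbitrary $p$-Sylow}
\author{Claude}
\date{Autonomous unpublished manuscript}

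\begin{document}

\begin{abstract}
Let $f$ be a $G$-Galois cover of the Riemann sphere with three branch points, and let $p^n>1$ be the order of a $p$-Sylow subgroup of $G$. We show that the upper ramification jumps above $p$ of the Galois closure of the field of moduli of $f$ are at most $n-1+\frac{1}{p-1}$. For odd $p$, the $n$th ramification groups therefore vanish. Obus proved this vanishing for certain covers with cyclic $p$-Sylow subgroup, by computing much of their stable reduction. Our proof is a short deformation argument, in which $G$ enters only through a bound on the different.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
This paper gives a short proof of the main theorem of Obus's paper \cite{Ob2}, which limits the wild ramification in the fields of moduli of certain covers of the Riemann sphere. The proof also removes the hypotheses of that theorem on the structure of the Galois group and on the branching indices.

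A \emph{three-point $G$-cover} is a Galois cover $f\colon Y\to X=\PP^1$ of smooth, proper, connected curves with branch locus $\{0,1,\infty\}$, together with an identification of its Galois group with $G$. Every such cover over $\mathbb{C}$ comes from $\ol{\QQ}$. Its \emph{field of moduli} is the number field fixed by all $\sigma\in\Gal(\ol{\QQ}/\QQ)$ for which $f^\sigma$ and $f$ are $G$-equivariantly isomorphic over $X$. One would like to read off the ramification of this field from $G$.

\subsection{Main result}
Let $K$ be the field of moduli of $f$, and let $P\le G$ be a $p$-Sylow subgroup, of order $p^n$. Beckmann \cite{Be} showed that $p$ is unramified in $K$ when $n=0$. Wewers \cite{We}, building on Raynaud \cite{Ra}, showed that $p$ is at most tamely ramified when $n=1$. For cyclic $P$ of any order, Obus showed that the $n$th ramification groups for the upper numbering vanish in two situations: when $G$ is $p$-solvable \cite{Ob1}, and under the hypotheses of Corollary \ref{Cobus} below \cite{Ob2}. We prove the following.

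\begin{theorem}\label{Tmain}
Let $f$ be a three-point $G$-cover of the Riemann sphere with field of moduli $K$, and let $p^n>1$ be the order of a $p$-Sylow subgroup of $G$. Then the $\mu$th higher ramification groups above $p$, for the upper numbering, of the Galois closure of $K/\QQ$ vanish for every real number
\[
\mu>n-1+\frac{1}{p-1}.
\]
In particular, they vanish for $\mu=n$ if $p$ is odd.
\end{theorem}

\begin{corollary}[{\cite[Theorem 1.1]{Ob2}}]\label{Cobus}
Suppose that $P$ is cyclic of order $p^n$ and that its centralizer has index $2$ in its normalizer. Suppose also that some branching index of $f$ is prime to $p$, and that $p\neq 3$ if only one is. Then the $n$th higher ramification groups above $p$, for the upper numbering, of the Galois closure of $K/\QQ$ vanish.
\end{corollary}

\begin{proof}
The centralizer of $P$ contains $P$, so its index in the normalizer is prime to $p$. As this index is $2$, the prime $p$ is odd and $P$ is nontrivial. Apply Theorem \ref{Tmain}.
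\end{proof}

\begin{remark}
\begin{enumerate}
\item As in \cite[Remark 1.2]{Ob2}, the bound holds for a field of definition of the stable model, and not only for the field of moduli (Proposition \ref{Plocal}).
\item Questions 9.1 and 9.2 of \cite{Ob2} ask whether the conditions on the branching indices and on the normalizer can be dropped. Theorem \ref{Tmain} shows that they can. It also contains the main theorem of \cite{Ob1} for odd $p$.
\item We do not recover Wewers's tameness theorem. Nor do we recover the explicit descriptions of the stable reduction in \cite{Ob1,Ob2}, which often give a slightly smaller bound than ours.
\end{enumerate}
\end{remark}

The only earlier proof of Corollary \ref{Cobus} that we know is the one in \cite{Ob2}. It uses deformation data, a vanishing cycles formula, Raynaud's auxiliary cover and the $p$-solvable case, and then locates the tails of the stable reduction by a case-by-case computation. We use none of these.

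Instead we argue as follows. Suppose that $Y$ has stable reduction over a $p$-adic field with uniformizer $\pi$, and let $E$ be the Eisenstein polynomial of $\pi$. If $\sigma$ lies in the $\mu$th ramification group, then $\pi$ and $\sigma\pi$ lie in a disk on which $E$ has valuation at least $\mu+1$. Replace $\pi$, in local equations for $Y$ and $f$, by a variable point of this disk. This gives a family of curves joining $Y$ to $Y^\sigma$, with locally defined maps to $\PP^1$ that agree modulo $E$. The different of $f$ divides $p^n$, so Taylor's formula lets us reglue the family to make the maps agree exactly, provided that $\mu+1>n+\frac1{p-1}$. The result is a family of three-point covers. Such a family is constant, and so $Y^\sigma\cong Y$.

The ingredients have precedents. The disk comes from Fontaine \cite[\S1]{Fo}, and Abbes and Saito \cite{AS} made the connectedness of such regions the basis of their ramification theory. Our constant is the one Fontaine obtained for finite flat group schemes killed by $p^n$ over an absolutely unramified base, once his numbering is converted to Serre's. Lemmas \ref{Ltaylor} and \ref{Ldifferent} are variants of classical estimates for \'etale covers of $p$-adic disks \cite{DR,Lu}. The variation of the different along a semistable model is studied in \cite{Ra}, \cite[\S5]{Ob2} and \cite{CTT}. Replacing $\pi$ by a variable in a semistable model is familiar from \cite{HK}. Lifting and patching are used to control fields of moduli in \cite{We}, and Obus suggests in \cite[\S9]{Ob2} that deformation theory may give a more conceptual proof of his theorem. There the objects to be deformed are curves with a group scheme action, whereas we deform only a curve and a function on it.

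\subsection{Section-by-section summary and walkthrough}
Section \ref{Spadic} contains two elementary estimates. In \S\ref{Sstable} we state the facts about stable curves that we quote, and we bound the different. In \S\ref{Slift} we replace $\pi$ by a variable. The regluing is carried out in \S\ref{Smain}, where Theorem \ref{Tmain} is proved. Section \ref{Sfurther} poses two questions.

\subsection{Notation and conventions}
Let $k=\ol{\mathbb{F}}_p$, let $R_0=W(k)$, and let $K_0$ be the fraction field of $R_0$. The valuation $v$ on $\ol{K}_0$ satisfies $v(p)=1$. Ramification groups are numbered as in \cite[IV]{Se}.

Throughout, $L/K_0$ is a finite Galois extension with group $\Gamma$, valuation ring $R$ and uniformizer $\pi$. It is totally ramified, so the minimal polynomial $E\in R_0[T]$ of $\pi$ is Eisenstein. We use two further rings,
\[
S=R_0[[T]] \qquad\text{and}\qquad A=R\{s\}.
\]
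We identify $S/(E)$ with $R$ by $T\mapsto\pi$. The ring $A$ is the $\pi$-adic completion of $R[s]$. For an element of $A$, we let $v$ denote the least valuation of a coefficient. The standard coordinate on $X=\PP^1$ is $x$.

\section{Two $p$-adic estimates}\label{Spadic}

The first lemma provides the disk through $\pi$ and $\sigma\pi$ (cf.\ \cite[Proposition 1.4]{Fo}).

\begin{lemma}\label{Ldisk}
Let $\mu>0$ and $\sigma\in\Gamma^\mu$, and put $t=\pi+(\sigma\pi-\pi)s\in A$. Then $t\in\pi A^\times$ and $v(E(t))\ge\mu+1$.
\end{lemma}

\begin{proof}
For $\tau\in\Gamma$, put $i(\tau)=|\Gamma|\,v(\tau\pi-\pi)$. Write $\mu=\varphi(\nu)$, where $\varphi$ is the Herbrand function of $L/K_0$. Then $\sigma\in\Gamma_\nu$, so $i(\sigma)\ge\nu+1>1$. This gives $t\in\pi A^\times$. Since $E(t)=\prod_{\tau}\bigl(\pi-\tau\pi+(\sigma\pi-\pi)s\bigr)$, it also gives
\[
v(E(t))\ \ge\ \frac1{|\Gamma|}\sum_{\tau\in\Gamma}\min\bigl(i(\tau),\nu+1\bigr)\ =\ \varphi(\nu)+1.
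\]
The last equality is \cite[IV, \S3, Lemma 3]{Se}.
\end{proof}

The second lemma moves a function to a nearby one by an automorphism.

\begin{lemma}\label{Ltaylor}
Let $B$ be a $\pi$-adically complete $A$-algebra with an $A$-derivation $\theta\colon B\to B$. Let $\lambda\in R$, and let $\gamma\in A$ satisfy $v(\gamma)>\frac1{p-1}$. Suppose that $\epsilon,\epsilon'\in B$ satisfy
\[
\theta\epsilon\in\lambda B^\times \qquad\text{and}\qquad \epsilon'-\epsilon\in\lambda\gamma B.
\]
Then $B$ has an $A$-algebra automorphism that is the identity modulo $\gamma$ and sends $\epsilon$ to $\epsilon'$.
\end{lemma}

\begin{proof}
For $i\ge1$, put $\gamma_i=\gamma^{i-1}/i!$. Since $v(i!)\le\frac{i-1}{p-1}$, the $\gamma_i$ with $i\ge2$ lie in $\pi A$ and tend to $0$. For $h\in B$, define $\alpha_h\colon B\to B$ by the Taylor series
\[
\alpha_h(b)=\sum_{i\ge0}\frac{\gamma^i}{i!}\,h^i\,\theta^i(b)=b+\gamma\sum_{i\ge1}\gamma_i\,h^i\,\theta^i(b).
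\]
By the Leibniz rule, $\alpha_h$ is an $A$-algebra homomorphism. It has the form $\mathrm{id}+\gamma\psi$ with $\psi$ an $A$-linear map, so it has the inverse $\sum_{i\ge0}(-\gamma\psi)^i$.

Write $\theta\epsilon=\lambda\beta$ with $\beta\in B^\times$, and $\epsilon'-\epsilon=\lambda\gamma\beta'$. Then $\theta^i\epsilon=\lambda\,\theta^{i-1}\beta$ for $i\ge1$. Hence $\alpha_h(\epsilon)=\epsilon'$ as soon as
\[
h=\beta^{-1}\Bigl(\beta'-\sum_{i\ge2}\gamma_i\,h^i\,\theta^{i-1}\beta\Bigr).
\]
As a function of $h$, the right side is a $\pi$-adic contraction of $B$. It therefore has a fixed point.
\end{proof}

\section{Stable reduction}\label{Sstable}

\subsection{Stable marked curves}
A \emph{stable marked curve} of type $(g,r)$ is a proper flat family of connected nodal curves of arithmetic genus $g$, with an ordered set $\Sigma$ of $r$ disjoint sections in the smooth locus, such that the twisted dualizing sheaf $\omega(\Sigma)$ has positive degree on every component of every geometric fiber. For $2g-2+r>0$, these curves form a smooth proper Deligne--Mumford stack over $\mathbb{Z}$. We need the following standard parts of their theory.

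\begin{theorem}[{\cite{DM}, \cite[\S2]{Kn}}]\label{TDM}
Suppose $2g-2+r>0$.
\begin{enumerate}
\item A smooth marked curve of type $(g,r)$ over $\ol{K}_0$ has a stable model over the valuation ring of a finite extension of $K_0$. An isomorphism between the generic fibers of two stable models extends to the models. An automorphism of a stable model that is trivial on the special fiber is trivial.
\item A stable marked curve $\ol{Y}$ of type $(g,r)$ over $k$ has a finite automorphism group. It has a universal deformation, which is a stable marked curve over $\Lambda=R_0[[q_1,\dots,q_{3g-3+r}]]$. The $q_j$ can be chosen so that its completed local ring at the $j$th node of $\ol{Y}$ is $\Lambda[[u,w]]/(uw-q_j)$.
\end{enumerate}
\end{theorem}

Let $B$ be $R$ or $A$. A \emph{deformation of $\ol{Y}$ over $B$} is a stable marked curve over $\Spf B$, with an identification of its reduction modulo $\pi$ with $\ol{Y}\otimes_k B/\pi$. It is the pullback of the universal deformation along a unique continuous $R_0$-algebra homomorphism $\Lambda\to B$, its \emph{classifying map}. This holds even though $A$ is not local. Indeed, $\Lambda$ is the completed local ring at a $k$-point of an \'etale chart of the stack. The identification gives a constant map from $\Spec B/\pi$ to this chart, and by \'etaleness the deformation determines a unique extension of that map to each $\Spec B/\pi^i$.

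By Grothendieck's existence theorem \cite[5.4.1, 5.4.5]{EGA}, a stable marked curve over $\Spf R$ is algebraic, and so is any morphism from it to $\PP^1$.

\subsection{The stable model of the cover}\label{Smodel}
From now on, $f\colon Y\to X$ is a three-point $G$-cover over $\ol{K}_0$, and $n=v(|G|)\ge1$. Let $g$ be the genus of $Y$. We mark $Y$ with the $r$ points of $\Sigma=f^{-1}\{0,1,\infty\}$, in any order. The Riemann--Hurwitz formula reads
\begin{equation}\label{ERH}
2g-2+r=|G|.
\end{equation}
We take $L$ so large that $f$, the action of $G$ and the marked points are defined over $L$, and that the marked curve $Y$ has a stable model $\cY$ over $R$. The action of $G$ extends to $\cY$. Let $\ol{Y}$ be the special fiber, and let
\[
\kappa\colon\Lambda\to R
\]
be the classifying map of $\cY$. We also write $\Sigma$ for the union of the marked sections.

The completed local ring of $\cY$ at a closed point $y$ is normal. If $y$ is a smooth point of $\ol{Y}$, the ring is $R[[u]]$, and we let $u=0$ be the marked section when there is one. If $y$ is a node, the ring is $R[[u,w]]/(uw-\pi^e)$ for some $e\ge1$. At most two prime divisors of this ring lie in $\ol{Y}\cup\Sigma$. We call them the \emph{branches} at $y$. The next lemma is well known.

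\begin{lemma}\label{Lmonomial}
The cover $f$ extends to a morphism $f\colon\cY\to\PP^1_R$. For $b\in\{0,1,\infty\}$, the divisor $D_b=f^*[b]$ has an equation $\pi^cu^m$ with $c,m\ge0$ in each of the above rings, possibly after exchanging $u$ and $w$. At an unmarked smooth point, $m=0$.
\end{lemma}

\begin{proof}
The divisors of $x$ and $1-x$ are supported on $\ol{Y}\cup\Sigma$. Suppose that neither $x$ nor $1/x$ is regular at $y$. Then $x$ has a zero along one branch at $y$ and a pole along the other. So $1/(1-x)$ has no pole, and is regular at $y$ by normality. But it equals $1$ on the first branch and $0$ on the second, and both pass through $y$. This contradiction shows that $f$ extends.

The effective Cartier divisor $D_b$ is supported on $\ol{Y}\cup\Sigma$, so the claim about its equation is clear at smooth points. At a node, let $\phi$ be an equation. Name the variables so that $\phi$ has order $c$ along $\pi=w=0$ and order $c'\ge c$ along $\pi=u=0$. Then $(\phi/\pi^c)^e$ and $u^{c'-c}$ have the same divisor, so they differ by a unit. Restricting to the branch $\pi=w=0$, whose ring is $k[[u]]$, shows that $c'-c=em$ for an integer $m$. Thus $\phi$ has the same divisor as $\pi^cu^m$.
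\end{proof}

\subsection{The different}
Put $\omega_Y=\omega_{\cY/R}(\Sigma)$ and $\omega_X=\Omega_{\PP^1_R/R}([0]+[1]+[\infty])$. Pullback of differentials is an isomorphism $f^*\omega_X\to\omega_Y$ on the generic fiber. It is thus a rational section of $\omega_Y\otimes f^*\omega_X^{-1}$ whose Cartier divisor, the \emph{different}, has the form
\[
\Delta=\sum_Z\delta_Z\,Z,
\]
where $Z$ runs over the irreducible components of $\ol{Y}$.

\begin{lemma}\label{Ldifferent}
For every $Z$, we have $v(\pi^{\delta_Z})\le n$.
\end{lemma}

\begin{proof}
We may assume that $\delta_Z$ is maximal. Since $\ol{Y}$ is reduced, $\divi(\pi^{\delta_Z})-\Delta$ is then an effective Cartier divisor that does not contain $Z$. So its line bundle $f^*\omega_X\otimes\omega_Y^{-1}$ has nonnegative degree on $Z$. By stability, $\omega_Y$ has positive degree on $Z$. Hence so does $f^*\omega_X$, and $f$ is not constant on $Z$.

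The degree of $Z\to\PP^1_k$ is a residue degree above the Gauss valuation in the Galois extension $L(Y)/L(x)$, so it divides $|G|$. The inseparable degree $d$ of this map therefore divides $p^n$. At a general closed point of $Z$, the map has ramification index $d$. There we can write $x=\sum a_iu^i\in R[[u]]$ with $a_d\in R^\times$, and $dx/du$ is an equation for $\Delta$. So $\pi^{\delta_Z}$ divides every coefficient of $dx/du$. One of these coefficients is $d\cdot a_d$, which divides $p^n$.
\end{proof}

\section{Lifting to $R_0[[T]]$}\label{Slift}

We now lift $\cY$ and the divisors $D_b$ from $R=S/(E)$ to $S$, and we lift $f$ locally.

A nonzero element of $\pi R$ is a unit times a power of $\pi$, so it lifts to a unit times the same power of $T$. Lift each nonzero $\kappa(q_j)$ in this way, and lift $0$ to $0$. This defines a map $\wt{\kappa}\colon\Lambda\to S$, and hence a stable marked curve $\wt{\cY}$ over $S$ that reduces to $\cY$ modulo $E$. Since $Y$ is smooth, $\kappa(q_j)\ne0$ whenever $q_j$ belongs to a node. The completed local rings of $\wt{\cY}$ at closed points are therefore of the form
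\begin{equation}\label{Erings}
S[[u]] \qquad\text{or}\qquad S[[u,w]]/(uw-T^e),
\end{equation}
where again $u=0$ is the marked section when there is one. In particular, $\wt{\cY}$ is normal. We use the reductions of these coordinates on $\cY$.

\begin{lemma}\label{Ldivisors}
For $b\in\{0,1,\infty\}$, there is an effective Cartier divisor $\wt{D}_b$ on $\wt{\cY}$ that has the equation $T^cu^m$ at each closed point where $D_b$ has the equation $\pi^cu^m$.
\end{lemma}

\begin{proof}
The subscheme $T=0$ of $\wt{\cY}$ has completed local rings $R_0[[u]]$ and $R_0[[u,w]]/(uw)$. So it is reduced, and its normalization is a smooth proper $R_0$-curve whose special fiber is the normalization of $\ol{Y}$. The connected components of a proper $R_0$-scheme correspond bijectively to those of its special fiber. Hence the irreducible components $\wt{Z}$ of the subscheme $T=0$ correspond bijectively to the irreducible components $Z$ of $\ol{Y}$, compatibly with the branches at each node.

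In the Weil divisor $D_b$, replace each $Z$ by $\wt{Z}$ and each marked section by its lift, keeping the multiplicities. Call the result $\wt{D}_b$. On each ring (\ref{Erings}) it is the divisor of $T^cu^m$, so it is Cartier.
\end{proof}

For an open subset $V\subseteq\ol{Y}$, let $\wt{V}$ be the corresponding open formal subscheme of the $(p,T)$-adic completion of $\wt{\cY}$.

\begin{definition}
A \emph{good lift} of $f$ over $V$ is a morphism $\wt{V}\to\PP^1_{R_0}$ that agrees with $f$ modulo $E$ and pulls $[b]$ back to $\wt{D}_b$ for $b=0,1,\infty$. We call $V$ \emph{small} if it is affine and $f(V)$ contains at most one of $0,1,\infty$.
\end{definition}

Every point of $\ol{Y}$ has arbitrarily small neighborhoods of this kind. If $V$ is small, then one of the coordinates $z\in\{x,\,1-x,\,1/x\}$ omits the values $1$ and $\infty$ on $f(V)$. We call such a $z$ \emph{adapted} to $V$. In this coordinate the branch points are still $0,1,\infty$, and $dz/z$ generates $\omega_X$ along $f(V)$.

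\begin{lemma}\label{Llocallift}
If $V$ is small, then $f$ has a good lift over $V$.
\end{lemma}

\begin{proof}
Let $z$ be adapted to $V$, and let $b$ be the branch point $z=0$. The ideal $I$ of $\wt{D}_b$ in $\mathcal{O}(\wt{V})$ is invertible. Its reduction $I/EI$ is the ideal of $D_b$, which is generated by $f^*z$. Lift $f^*z$ to $\wt{z}\in I$. Since $E$ lies in the Jacobson radical of $\mathcal{O}(\wt{V})$, the element $\wt{z}$ generates $I$, and $1-\wt{z}$ is a unit. The other two divisors $\wt{D}_{b'}$ do not meet $V$. So $z\mapsto\wt{z}$ defines a good lift.
\end{proof}

\section{Proof of the Main Theorem}\label{Smain}

We keep the notation of \S\ref{Smodel} and \S\ref{Slift}, and we fix $\mu>n-1+\frac1{p-1}$. Theorem \ref{Tmain} will follow from its local form.

\begin{prop}\label{Plocal}
The cover $f$, the action of $G$ and the stable model $\cY$ can all be defined over the fixed field $L^{\Gamma^\mu}$.
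\end{prop}

\subsection{A family joining $\cY$ to its conjugate}
Let $\sigma\in\Gamma^\mu$. Put $t=\pi+(\sigma\pi-\pi)s$ and $\gamma=E(t)/p^n$. By Lemma \ref{Ldisk}, and because $\pi$ and $\sigma\pi$ are roots of $E$, we have
\begin{equation}\label{Egamma}
t\in\pi A^\times,\qquad v(\gamma)>\frac1{p-1},\qquad \gamma(0)=\gamma(1)=0.
\end{equation}
In particular, $\gamma\in\pi A$. We make $A$ an $S$-algebra by $T\mapsto t$. For $V\subseteq\ol{Y}$ open, let $V_A$ be the base change of $\wt{V}$ to $\Spf A$. Its reduction modulo $\pi$ is $V\otimes_k A/\pi$.

\begin{prop}\label{Pfamily}
There is a deformation $\cC$ of $\ol{Y}$ over $A$ whose specializations $\cC_a$ at $s=a\in R$ have the following properties.
\begin{enumerate}
\item The classifying maps of $\cC_0$ and $\cC_1$ are $\kappa$ and $\sigma\circ\kappa$.
\item For every $a\in R$, the generic fiber of $\cC_a$ is smooth. It has a map of degree $|G|$ to $\PP^1_L$ that is unramified outside $\{0,1,\infty\}$, and its marked points form the preimage of $\{0,1,\infty\}$.
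\end{enumerate}
\end{prop}

\begin{proof}
\emph{Charts.} Choose a finite set $F$ of closed points of $\ol{Y}$ containing the nodes and the marked points. Take it so large that each connected component of $V_0=\ol{Y}\setminus F$ is small and has trivial tangent bundle. For each $y\in F$, choose a small open neighborhood $V_y$ with $V_y\cap F=\{y\}$. By Lemma \ref{Llocallift}, there are good lifts $f_0$ over $V_0$ and $f_y$ over $V_y$. We use the same names for their base changes to $A$.

\emph{Overlaps.} We claim that $(V_0\cap V_y)_A$ has an $A$-automorphism $\alpha_y$ such that
\begin{equation}\label{Eglue}
\alpha_y\equiv\mathrm{id}\pmod{\gamma} \qquad\text{and}\qquad f_0\circ\alpha_y=f_y.
\end{equation}
It is enough to treat one connected component $U$ of $V_0\cap V_y$. This is a smooth affine curve without marked points, lying in a single component $Z$ of $\ol{Y}$. Put $\wt{B}=\mathcal{O}(\wt{U})$. Let $\theta$ be an $S$-derivation of $\wt{B}$ generating the relative tangent sheaf, and let $z$ be adapted to $U$. Both lifts are good, so
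\[
f_0^*z=T^c\epsilon \qquad\text{and}\qquad f_y^*z=T^c\epsilon',
\]
where $\epsilon,\epsilon'\in\wt{B}^\times$ and $c$ is the order of $f^*z$ along $Z$. Both functions reduce to $f^*z$ in the flat $R$-algebra $\wt{B}/E$, so $\epsilon$ and $\epsilon'$ have the same image there. The image of $\theta\epsilon/\epsilon$ is the value of $f^*(dz/z)$ on $\theta$. This is an equation for $\Delta$, so it is $\pi^{\delta_Z}$ times a unit. Therefore
\[
\epsilon'-\epsilon\in E\wt{B} \qquad\text{and}\qquad \theta\epsilon\in T^{\delta_Z}\wt{B}^\times+E\wt{B}.
\]

Now pass to $B=\mathcal{O}(U_A)$, extend $\theta$ to an $A$-derivation, and put $\lambda=\pi^{\delta_Z}$. The element $T^{\delta_Z}$ becomes $\lambda$ times a unit, by (\ref{Egamma}). The element $E$ becomes $p^n\gamma$, which lies in $\lambda\gamma A$ by Lemma \ref{Ldifferent}. Since $\gamma\in\pi A$, we obtain
\[
\epsilon'-\epsilon\in\lambda\gamma B \qquad\text{and}\qquad \theta\epsilon\in\lambda B^\times.
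\]
Lemma \ref{Ltaylor} gives an $A$-automorphism of $B$ that is the identity modulo $\gamma$ and sends $f_0^*z=t^c\epsilon$ to $f_y^*z=t^c\epsilon'$. This proves the claim.

\emph{Gluing.} Let $\cC$ be the formal scheme obtained by attaching each $(V_y)_A$ to $(V_0)_A$ along $\alpha_y$. For $y\ne y'$ we have $V_y\cap V_{y'}\subseteq V_0$, and the transition map on this overlap is $\alpha_{y'}^{-1}\circ\alpha_y$, so the cocycle condition holds automatically. Each marked section lies in a single chart, and so gives a section of $\cC$. The formal scheme $\cC$ is flat over $A$, and its reduction modulo $\pi$ is $\ol{Y}\otimes_kA/\pi$. Hence it is a deformation of $\ol{Y}$. By (\ref{Eglue}), the maps $f_0$ and $f_y$ glue to a morphism $\Phi\colon\cC\to\PP^1$.

\emph{To (1):} Since $\gamma(0)=\gamma(1)=0$, every $\alpha_y$ specializes to the identity at $s=0$ and at $s=1$. So $\cC_0$ and $\cC_1$ are, as deformations of $\ol{Y}$, the base changes of $\wt{\cY}$ along $T\mapsto\pi$ and $T\mapsto\sigma\pi$. The composites of $\wt{\kappa}$ with these two maps are $\kappa$ and $\sigma\circ\kappa$.

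\emph{To (2):} We view $\cC_a$ and $\Phi_a\colon\cC_a\to\PP^1_R$ as algebraic. The completed local rings of $\cC_a$ are obtained from (\ref{Erings}) by setting $T=t(a)$, and $t(a)\neq0$ by (\ref{Egamma}). So the generic fiber is a smooth, geometrically connected curve of genus $g$. By Lemma \ref{Ldivisors}, $\Phi_a^*[b]$ has the equation $t(a)^cu^m$ wherever $D_b$ has the equation $\pi^cu^m$. At a node, $u$ is invertible on the generic fiber, and at an unmarked smooth point, $m=0$. So on the generic fiber, $\Phi_a^*[b]$ is supported on the marked points, with the same multiplicities as $f^*[b]$.

Thus $\Phi_a$ has degree $|G|$ on the generic fiber, and the preimage of $\{0,1,\infty\}$ consists of the $r$ marked points. These points contribute $3|G|-r$ to the ramification divisor. The degree of that divisor is $2g-2+2|G|$, which equals $3|G|-r$ by (\ref{ERH}). So there is no other ramification.
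\end{proof}

\subsection{Rigidity}

\begin{prop}\label{Prigid}
For every $\sigma\in\Gamma^\mu$, we have $\sigma\circ\kappa=\kappa$.
\end{prop}

\begin{proof}
Take $\cC$ as in Proposition \ref{Pfamily}, and let $Q_j\in A=R\{s\}$ be the image of $q_j$ under its classifying map. The classifying map of $\cC_a$ is then $q_j\mapsto Q_j(a)$.

By Riemann's existence theorem, $\PP^1_{\ol{K}_0}$ has only finitely many covers of degree $|G|$ that are unramified outside $\{0,1,\infty\}$. So the geometric generic fibers of the marked curves $\cC_a$ fall into finitely many isomorphism classes. By Theorem \ref{TDM} (1), two curves $\cC_a$ in the same class become isomorphic over a finite extension of $R$. As deformations, they then differ only in the identification of the special fiber with $\ol{Y}$. Their classifying maps therefore lie in one orbit of the finite group $\Aut(\ol{Y})$, which acts on $\Lambda$.

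It follows that each $Q_j$ takes only finitely many values on the infinite set $R$. A nonzero element of $R\{s\}$ has finitely many zeros in $R$, by Weierstrass preparation. So each $Q_j$ is constant, and Proposition \ref{Pfamily} (1) gives $\kappa(q_j)=Q_j(0)=Q_j(1)=\sigma(\kappa(q_j))$.
\end{proof}

\subsection{Descent and higher ramification groups}

\begin{proof}[Proof of Proposition \ref{Plocal}]
Let $R_1$ be the valuation ring of $L^{\Gamma^\mu}$. By Proposition \ref{Prigid}, $\kappa$ takes values in $R_1$. So $\cY\cong\cY_1\otimes_{R_1}R$ for a stable marked curve $\cY_1$ over $R_1$. Each $\sigma\in\Gamma^\mu$ acts on $\cY$ through the second factor. This action is trivial on $\ol{Y}$ and preserves each marked section.

For $\rho\in G$, the commutator $\rho^{-1}\sigma^{-1}\rho\sigma$ is an $R$-automorphism of the marked curve $\cY$ that is trivial on $\ol{Y}$. By Theorem \ref{TDM} (1), it is trivial. Furthermore, the function $\sigma^*x$ has the same divisor on $Y$ as $x$, and both functions equal $1$ at the marked points above $1$. So $\sigma^*x=x$. By Galois descent, the action of $G$ and the map $f$ come from $\cY_1$.
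\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Let $M$ be the Galois closure of $K/\QQ$. For a prime $\mathfrak{p}$ of $M$ above $p$, let $H_{\mathfrak{p}}\le\Gal(M/\QQ)$ be its $\mu$th ramification group. Choose an embedding $\ol{\QQ}\hookrightarrow\ol{K}_0$ inducing $\mathfrak{p}$, view $f$ as a cover over $\ol{K}_0$, and take $L$ as in \S\ref{Smodel} with $L\supseteq M$. The upper numbering is unchanged by completion and by unramified base change, and it is compatible with quotients \cite[IV, Proposition 14]{Se}. So restriction maps $\Gamma^\mu$ onto $H_{\mathfrak{p}}$.

Extend an element $\sigma\in\Gamma^\mu$ to $\ol{K}_0$. By Proposition \ref{Plocal}, the $G$-covers $f^\sigma$ and $f$ are isomorphic over $\ol{K}_0$, and hence over the algebraically closed subfield $\ol{\QQ}$. So $\sigma$ fixes $K$. Thus every $H_{\mathfrak{p}}$ fixes $K$. These groups are permuted by conjugation, so each of them fixes every conjugate of $K$. They are therefore trivial.
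\end{proof}

\section{Further questions}\label{Sfurther}

\begin{question}
For $p=2$, do the $n$th ramification groups vanish for every $G$?
\end{question}

By \cite{Ob1}, they do when the $2$-Sylow subgroup is cyclic. Theorem \ref{Tmain} gives the vanishing for all $\mu>n$. At $\mu=n$ we know only that $v(\gamma)\ge\frac1{p-1}$, which is not enough for Lemma \ref{Ltaylor}.

\begin{question}
For which $p$ and $n$ does $n-1+\frac1{p-1}$ occur as an upper jump for the field of moduli of a three-point cover?
\end{question}

By \cite{We}, it does not occur when $n=1$.

\end{document}
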